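\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{div}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bth}{{\boldsymbol\theta}}
\newcommand{\hbth}{\hat{\bth}}
\renewcommand{\b}{{\boldsymbol b}}
\renewcommand{\k}{{\boldsymbol k}}
\newcommand{\e}{{\boldsymbol e}}
\newcommand{\s}{{\boldsymbol s}}
\newcommand{\x}{{\boldsymbol x}}
\newcommand{\G}{{\boldsymbol G}}
\newcommand{\I}{{\boldsymbol I}}
\newcommand{\J}{{\boldsymbol J}}
\newcommand{\V}{{\boldsymbol V}}

\begin{document}

\title{A Short Proof of the Optimal-Bias Bound\\ Based on Bessel's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
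The optimal-bias bound on the Bayesian mean-squared error is the minimum, over all bias functions, of the averaged Cram\'er--Rao bound. Ben-Haim and Eldar used weak compactness in a weighted Sobolev space to show that this minimum is positive and uniquely attained. A shorter proof is given here. The definition of the weak derivative is read as a system of linear equations in $L^2$, and Bessel's inequality then gives both the bound and the optimal bias as explicit series. The limits at low and high signal-to-noise ratio follow by deleting one term from the equations. The hypotheses left implicit in the original proofs are identified, and examples show that they cannot be omitted.
\end{abstract}

\section{Introduction}

In Bayesian estimation, a random parameter $\bth$ is to be recovered from measurements $\x$, and an estimator is usually judged by its mean-squared error (MSE). The smallest achievable MSE can seldom be computed. One therefore looks for lower bounds which depend on accessible quantities, such as the prior density and the Fisher information.

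Bounds of this kind have been obtained in two ways. The first applies the Cauchy--Schwarz inequality under the joint law of $\bth$ and $\x$. It gives the bound of Van Trees \cite{vantrees} and its weighted versions \cite{borovkov,bmz,gill}. The weight has been optimized by Tsang \cite{tsang} and by Aharon and Tabrikian \cite{aharon}, and E.~H. Young \cite{young26} recently used it to treat priors which do not vanish at the boundary. The second way is to average the deterministic Cram\'er--Rao bound (CRB) over the prior, as was done for scalar parameters by T.~Y. Young and Westerberg \cite{young71} and by Brown and Gajek \cite{brown}. Minimizing this average over the bias gives the optimal-bias bound (OBB).

Ben-Haim and Eldar \cite{be} developed the OBB for vector parameters. Their main theorem \cite[Theorem~1]{be} states that the OBB bounds the MSE from below, is finite and nonzero, and is attained by a unique function in a weighted Sobolev space $H^1$. The proof takes the completeness of $H^1$ as given and reduces the problem to a bounded set. It then combines the Banach--Alaoglu theorem, weak closedness of convex sets, weak lower semicontinuity, and strict convexity. The limits of the bound at low and high signal-to-noise ratio (SNR) \cite[Theorems~5 and~6]{be} each require a further constrained minimization. We know of no later proof of these results.

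In this paper, the minimizer is simply written down. The averaged CRB is the squared $L^2$ norm of a pair consisting of the bias and a normalized derivative. The relation between the two members of the pair is a system of linear equations, which fixes certain Fourier coefficients. Setting all other coefficients to zero gives the optimum. No compactness, semicontinuity, or minimizing sequence is involved. The argument also dispenses with the completeness of a Sobolev space, which would still be needed if one shortened the proof in \cite{be} by the Lax--Milgram theorem, and it yields both SNR limits in a few lines.

The Hilbert space tools used here are classical. Solving infinitely many linear equations by orthogonalization goes back to Schmidt \cite{schmidt}, and the associated duality can be found in \cite{luenberger}. Barankin \cite{barankin} used minimum-norm solutions to study unbiased estimators, and Todros and Tabrikian \cite{todros} derived Bayesian bounds by projection. Our test functions are the weights of \cite{bmz,gill,young26}. The contribution is the observation that the OBB is a problem of this type.

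The theorems of \cite{be} need qualification as printed. The proof of the main theorem relies on two assertions, that $H^1$ is complete and that the averaged CRB is finite at zero bias, and the low-SNR proof treats the parameter set as connected. Each of these can fail, and the corresponding conclusion can fail with it. Our results cover every case in which they hold. In particular, the prior may be discontinuous, and its support may be unbounded or have an irregular boundary.

Section~\ref{se:bound} describes the setting and derives the OBB, and Section~\ref{se:exist} proves the main theorem. These two sections are self-contained. A second formula for the bound is given in Section~\ref{se:calc} and used in Section~\ref{se:props} to find the SNR limits. Section~\ref{se:example} works out an example. The appendices concern only the role of the hypotheses.

\section{The Optimal-Bias Bound}
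\label{se:bound}

Let $\bth$ have a density $p$ which is positive on an open set $\Theta\subseteq\RR^n$ and zero elsewhere. Unmarked integrals are Lebesgue integrals over $\Theta$. We write $E\{\cdot\}$ for Bayesian expectation and $E\{\cdot\,;\bth\}$ for expectation over $\x$ with $\bth$ fixed. Vectors carry the Euclidean norm and matrices the Frobenius norm, and $L^2(p)$ consists of the functions of $\bth$ whose squared norm has finite expectation.

Let $\cD$ be the space of smooth, compactly supported functions $\Phi:\Theta\to\RR^{n\times n}$, and put $(\Div\Phi)_i=\sum_j\partial\Phi_{ij}/\partial\theta_j$. By definition, a locally integrable function $\b:\Theta\to\RR^n$ has weak derivative $D\b=\G$ if $\G$ is locally integrable and
\begin{equation}\label{eq:weak}
\int\left[\b^T\Div\Phi+\Tr(\G\Phi^T)\right]=0
\qquad\text{for all }\Phi\in\cD.
\end{equation}
The space $H^1$ consists of all such $\b$ for which $\b$ and $D\b$ lie in $L^2(p)$. Its squared norm is $E\{\|\b\|^2+\|D\b\|^2\}$. Functions which agree almost everywhere (a.e.) are identified.

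\subsection{The Deterministic Bound}

Let $f(\x;\bth)$ be the density of $\x$ given $\bth$. The score is $\s=\partial\log f/\partial\bth$, taken to be zero where $f=0$, and the Fisher information is $\J(\bth)=E\{\s\s^T;\bth\}$. We use the regularity conditions of \cite[Section~II-B]{be}.
\begin{enumerate}
\item[R1)] $f$ is continuously differentiable in $\bth$.
\item[R2)] $\J$ is bounded on $\Theta$ and positive definite at each point.
\item[R3)] For measurable $h$, the identity $\int h(\x)\frac{\partial f}{\partial\theta_j}\,d\x=\frac{\partial}{\partial\theta_j}\int h(\x)f\,d\x$ holds whenever either side exists.
\item[R4)] Estimators are Borel functions $\hbth(\x)$ for which $\|(\partial f/\partial\bth)\hbth^T\|$ is dominated, uniformly in $\bth$, by an integrable function of $\x$.
\end{enumerate}

We recall the usual derivation of the CRB. Consider an estimator with error $\e=\hbth-\bth$ and bias $\b(\bth)=E\{\e;\bth\}$. Since a zero of $f$ is a minimum, $\s f=\partial f/\partial\bth$ everywhere. Thus R3 and R4 give
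\[
E\{\s;\bth\}=\mathbf 0,\qquad E\{\e\s^T;\bth\}=\I+D\b,
\]
and $D\b$ is continuous by R1, R4, and dominated convergence. Expanding the nonnegative quantity $E\{\|\e-\b-(\I+D\b)\J^{-1}\s\|^2;\bth\}$ yields
\begin{equation}\label{eq:crb}
E\{\|\e\|^2;\bth\}\ge\|\b\|^2+\|(\I+D\b)\J^{-1/2}\|^2,
\end{equation}
an inequality which is trivial when its left side is infinite.

\subsection{Averaging Over the Prior}

Define the averaged CRB and the OBB by
\begin{equation}\label{eq:Z}
Z[\b]=E\left\{\|\b\|^2+\|(\I+D\b)\J^{-1/2}\|^2\right\},
\qquad
\beta=\inf_{\b\in H^1}Z[\b].
\end{equation}
By \eqref{eq:crb}, the MSE of an estimator with bias $\b$ is at least $Z[\b]$. If the MSE is finite, then $\b\in H^1$, because $\J$ is bounded. Hence, for every prior and every estimator,
\begin{equation}\label{eq:obb}
E\{\|\hbth-\bth\|^2\}\ge\beta.
\end{equation}

It remains to show that $\beta$ is positive, finite, and uniquely attained. For this we make explicit the two premises used in \cite{be}.
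\begin{enumerate}
\item[A1)] $1/p$ is integrable on compact subsets of $\Theta$.
\item[A2)] $Z[\b]<\infty$ for some $\b\in H^1$.
\end{enumerate}
Condition A1 is the usual one for weighted Sobolev spaces \cite{kufner}. It holds, for instance, when $p$ is continuous on $\Theta$ or locally bounded away from zero. It is \emph{equivalent} to the completeness of $H^1$, which is asserted in \cite[Section~III]{be}; see Appendix~\ref{ap:complete}. Condition A2 is clearly necessary for $\beta<\infty$, and it is weaker than the assertion in \cite{be} that $Z[\mathbf 0]=E\{\Tr\J^{-1}\}$ is finite. It also holds whenever $Z[-\bth]=E\{\|\bth\|^2\}$ is finite. Appendix~\ref{ap:counter} shows that the theorem is false if either condition is dropped. We assume A1 throughout Sections~\ref{se:exist}--\ref{se:props}.

\section{Constructing the Optimal Bias}
\label{se:exist}

\subsection{A System of Linear Equations}

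Let $\cH$ be the $L^2(p)$ space of all pairs $z=(\b,\V)$, where $\b$ is a vector function and $\V$ is an $n\times n$ matrix function, with $\|z\|_\cH^2=E\{\|\b\|^2+\|\V\|^2\}$. No relation between $\b$ and $\V$ is imposed. For $\Phi\in\cD$, set
\begin{equation}\label{eq:tc}
t_\Phi=\frac1p\left(\Div\Phi,\ \Phi\J^{1/2}\right),
\qquad
c_\Phi=\int\Tr\Phi.
\end{equation}
Both are linear in $\Phi$, and $t_\Phi\in\cH$ by A1 and R2. Consider the equations
\begin{equation}\label{eq:system}
\langle z,t_\Phi\rangle=c_\Phi\qquad\text{for all }\Phi\in\cD.
\end{equation}
Written out, they read
\begin{equation}\label{eq:written}
\int\left[\b^T\Div\Phi+\Tr\left((\V\J^{1/2}-\I)\Phi^T\right)\right]=0.
\end{equation}
The functions $\b$ and $\V\J^{1/2}-\I$ belong to $L^2(p)$. They are therefore locally integrable, since for compact $K\subset\Theta$,
\begin{equation}\label{eq:cs}
\left(\int_K|g|\right)^2\le\int_K\frac1p\cdot\int_K g^2p.
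\end{equation}
Comparing \eqref{eq:written} with \eqref{eq:weak}, we see that $z\in\cH$ solves \eqref{eq:system} if and only if $\b\in H^1$ and $\V=(\I+D\b)\J^{-1/2}$. Thus the solutions correspond one-to-one to the functions $\b\in H^1$ with $Z[\b]<\infty$, and under this correspondence
\begin{equation}\label{eq:norm}
Z[\b]=\|z\|_\cH^2.
\end{equation}

\subsection{The Solution of Least Norm}

Since $\cH$ is separable, the subspace $\{t_\Phi:\Phi\in\cD\}$ contains a dense sequence. The Gram--Schmidt process turns it into orthonormal vectors $t_k=t_{\Phi_k}$ whose span is dense in this subspace. Write $c_k=c_{\Phi_k}$.

\begin{lemma}\label{le:bessel}
If \eqref{eq:system} has a solution, then $\bar z=\sum_kc_kt_k$ is a solution, and every solution $z$ satisfies
\begin{equation}\label{eq:pyth}
\|z\|_\cH^2=\sum_kc_k^2+\|z-\bar z\|_\cH^2.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Any solution $z$ has Fourier coefficients $\langle z,t_k\rangle=c_k$. By Bessel's inequality $\sum_kc_k^2<\infty$, so the series for $\bar z$ converges in $\cH$. The difference $z-\bar z$ is orthogonal to every $t_k$. It is therefore orthogonal to every $t_\Phi$, which makes $\bar z$ a solution, and to $\bar z$, which gives \eqref{eq:pyth}.
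\end{IEEEproof}

We can now state \cite[Theorem~1]{be}, together with formulas for the minimum and the minimizer.

\begin{theorem}\label{th:main}
Let $\bth$ have density $p>0$ on an open set $\Theta\subseteq\RR^n$, and assume R1--R4, A1, and A2. Then every estimator satisfies
\begin{equation}\label{eq:main}
E\{\|\hbth-\bth\|^2\}\ge\min_{\b\in H^1}Z[\b]=\sum_kc_k^2.
\end{equation}
The minimum is finite and nonzero. Up to changes on a set of probability zero, the only minimizer is
\begin{equation}\label{eq:bias}
\bar\b=\frac1p\sum_kc_k\Div\Phi_k,
\end{equation}
with convergence in $L^2(p)$.
\end{theorem}

\begin{IEEEproof}
The inequality is \eqref{eq:obb}. By A2, the system \eqref{eq:system} has a solution. By \eqref{eq:norm} and Lemma~\ref{le:bessel}, the minimum of $Z$ is the finite number $\sum_kc_k^2=\|\bar z\|_\cH^2$, and it is attained only at the first component of $\bar z$, which is \eqref{eq:bias}. Finally, $\bar z\ne0$, because $\langle\bar z,t_\Phi\rangle=\int\Tr\Phi$ is nonzero for some $\Phi$.
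\end{IEEEproof}

\section{Calculating the Bound}
\label{se:calc}

Every partial sum of the series in \eqref{eq:main} is a valid lower bound on the MSE. This is useful in computations, since evaluating $Z$ at an approximate minimizer can only overestimate $\beta$. The series can also be expressed without choosing a basis. The following lemma, like Lemma~\ref{le:bessel}, uses nothing about $t_\Phi$ and $c_\Phi$ except linearity.

\begin{lemma}\label{le:dual}
For any linear maps $\Phi\mapsto t_\Phi\in\cH$ and $\Phi\mapsto c_\Phi\in\RR$,
\begin{equation}\label{eq:dual}
\inf\left\{\|z\|_\cH^2: z\text{ solves \eqref{eq:system}}\right\}
=\sup_{\Phi\in\cD}\left(2c_\Phi-\|t_\Phi\|_\cH^2\right),
\end{equation}
where the infimum of the empty set is $\infty$.
\end{lemma}

\begin{IEEEproof}
If there is a solution, then $2c_\Phi-\|t_\Phi\|_\cH^2=\|\bar z\|_\cH^2-\|\bar z-t_\Phi\|_\cH^2$. The partial sums of $\bar z$ have the form $t_\Phi$, so both sides of \eqref{eq:dual} equal $\|\bar z\|_\cH^2$. It remains to show that a solution exists when the supremum $L$ is finite. Rescaling $\Phi$ gives $c_\Phi^2\le L\|t_\Phi\|_\cH^2$. Thus $t_\Phi\mapsto c_\Phi$ is a well-defined bounded linear functional, and it extends to the closure of its domain. By the Riesz representation theorem, it equals $\langle z,\cdot\rangle$ for some $z$.
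\end{IEEEproof}

For the vectors \eqref{eq:tc}, we have $\|t_\Phi\|_\cH^2=A(\Phi)+B_\J(\Phi)$, where
\[
A(\Phi)=\int\frac{\|\Div\Phi\|^2}{p},
\qquad
B_\J(\Phi)=\int\frac{\Tr(\Phi\J\Phi^T)}{p}.
\]
Combining Lemma~\ref{le:dual} with \eqref{eq:norm}, and then optimizing the scale of $\Phi$, gives the following result.

\begin{corollary}
Under R2 and A1, whether or not $\beta$ is finite,
\begin{equation}\label{eq:sup}
\beta=\sup_{\Phi}\left[2c_\Phi-A(\Phi)-B_\J(\Phi)\right]
=\sup_{\Phi\ne0}\frac{c_\Phi^2}{A(\Phi)+B_\J(\Phi)}.
\end{equation}
\end{corollary}

The individual ratios in \eqref{eq:sup} are known lower bounds. For smooth priors they are weighted Van Trees bounds \cite{bmz,gill} with weight $\Phi/p$, and for $n=1$ they appear in exactly this form in \cite[Theorem~1]{young26}. Their optimization is the problem studied in \cite{tsang,aharon}. Thus, when optimized, the two approaches described in the introduction give the same bound.

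\section{Properties}
\label{se:props}

We now prove the limits found in \cite[Theorems~5 and~6]{be}, allowing them to be infinite. We keep the standing assumption that the Fisher information is bounded. (The two statements in \cite{be} only call it finite, but they refer to the bound defined under R2, and both proofs use boundedness.) In each regime one term of \eqref{eq:sup} disappears, and we use the following evident fact about real functions on $\cD$:
\begin{equation}\label{eq:fact}
\text{if } F_N\le F \text{ and } F_N\to F \text{ pointwise, then } \sup F_N\to\sup F.
\end{equation}

\subsection{Tightness at Low SNR}

\begin{theorem}\label{th:low}
Assume A1. Let $\beta_N$ be the OBB for the Fisher information $\J_N$, where the $\J_N$ are positive definite a.e., uniformly bounded, and tend to zero a.e. Then
\begin{equation}\label{eq:low}
\lim_{N\to\infty}\beta_N=\inf_{\k}E\{\|\bth-\k(\bth)\|^2\},
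\end{equation}
where $\k$ ranges over the functions which are constant on each connected component of $\Theta$. If $\Theta$ is connected, the limit is the prior variance $E\{\|\bth-E\{\bth\}\|^2\}$.
\end{theorem}

\begin{IEEEproof}
By dominated convergence, $B_{\J_N}(\Phi)\to0$ for each $\Phi$. Hence \eqref{eq:sup} and \eqref{eq:fact} give $\beta_N\to\sup_\Phi[2c_\Phi-A(\Phi)]$. Apply Lemma~\ref{le:dual} with the second component of $t_\Phi$ replaced by zero. The equations now say that $D\b=-\I$, that is, $\b=\k-\bth$ with $\k$ constant on each component, and they leave $\V$ free. The infimum of $\|z\|_\cH^2$ over the solutions is therefore the right side of \eqref{eq:low}.
\end{IEEEproof}

This includes the setting of \cite{be}, in which the eigenvalues of $\J_N$ decrease monotonically to zero. It also shows why connectedness matters. For the uniform prior on $(-2,-1)\cup(1,2)$, the limit is $1/12$, whereas the prior variance is $7/3$.

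\subsection{Tightness at High SNR}

\begin{theorem}\label{th:high}
Assume A1, and let $\J$ be bounded and positive definite a.e. Let $\beta_N$ be the OBB for $N$ conditionally independent and identically distributed measurements, each with Fisher information $\J$. Then
\begin{equation}
\lim_{N\to\infty}N\beta_N=E\{\Tr\J^{-1}(\bth)\}.
\end{equation}
\end{theorem}

\begin{IEEEproof}
The total Fisher information is $N\J$. Substituting $\Phi/N$ for $\Phi$ in \eqref{eq:sup} and using \eqref{eq:fact}, we obtain
\[
N\beta_N=\sup_\Phi\left[2c_\Phi-\frac{A(\Phi)}{N}-B_\J(\Phi)\right]
\longrightarrow\sup_\Phi\left[2c_\Phi-B_\J(\Phi)\right].
\]
Apply Lemma~\ref{le:dual} with the first component of $t_\Phi$ replaced by zero. The equations now say that $\V\J^{1/2}=\I$ a.e., and they leave $\b$ free. The infimum of $\|z\|_\cH^2$ over the solutions is therefore $E\{\|\J^{-1/2}\|^2\}=E\{\Tr\J^{-1}\}$.
\end{IEEEproof}

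\section{Example: Uniform Prior}
\label{se:example}

Let $\theta$ be uniform on $(-r,r)$ and observed in additive Gaussian noise of variance $\sigma^2$. Then $\|t_\phi\|_\cH^2=2r\int(\phi'^2+\phi^2/\sigma^2)$. The completion of $\cD$ in this norm is the ordinary Sobolev space of functions vanishing at $\pm r$, and \eqref{eq:system} extends to it by continuity. A complete orthogonal system is given by $\phi_k(\theta)=\sin(k\pi(\theta+r)/2r)$, $k\ge1$. Here $\|t_{\phi_k}\|_\cH^2=2r^2[(k\pi/2r)^2+\sigma^{-2}]$, while $\int\phi_k$ is $4r/(k\pi)$ for odd $k$ and zero for even $k$. After normalization, \eqref{eq:main} becomes
\[
\beta=\sum_{k\text{ odd}}\frac{8}{k^2\pi^2}\cdot\frac{1}{(k\pi/2r)^2+\sigma^{-2}}
=\sigma^2\left(1-\frac{\tanh(r/\sigma)}{r/\sigma}\right),
\]
where we used the expansion $(\tanh y)/y=\sum_{k\text{ odd}}8/(k^2\pi^2+4y^2)$. This agrees with the value obtained in \cite{young71,be} by solving a differential equation.

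\section{Conclusion}

The optimal-bias bound is the squared length of the shortest solution of a linear system, namely the system which defines the weak derivative. Existence and uniqueness of the optimal bias follow from Bessel's inequality, and the bound is positive because the system is not homogeneous. The two SNR limits are the values of the same problem with one or the other term removed.

\appendices

\section{Completeness of $H^1$}
\label{ap:complete}

The following proposition is not used in the proofs above. It shows that A1 excludes no prior to which the argument of \cite{be} applies. The sufficiency part is standard \cite{kufner}.

\begin{proposition}
The space $H^1$ is complete if and only if A1 holds.
\end{proposition}

\begin{IEEEproof}
Under A1, convergence in $L^2(p)$ implies convergence in $L^1$ on compact sets, by \eqref{eq:cs}. Hence \eqref{eq:weak} passes to the limit along a Cauchy sequence, and $H^1$ is complete.

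Conversely, suppose $H^1$ is complete, and let $U$ be an open ball whose closure lies in $\Theta$. The map $\b\mapsto\partial b_1/\partial\theta_1$ from $H^1$ to $L^1(U)$ has a closed graph, since convergence in either space implies a.e.\ convergence of this derivative along a subsequence. By the closed graph theorem, the map has finite norm $C$. Let $\phi$ be smooth with compact support in $U$. Take $b_1=m^{-1}\phi\sin(m\theta_1)$ and then $b_1=m^{-1}\phi\cos(m\theta_1)$, with the other components zero. Adding the two resulting estimates gives
\[
\int_U|\phi|\le\int_U|\phi|\left(|\cos m\theta_1|+|\sin m\theta_1|\right)
\le2C\left(\int_U\phi^2p\right)^{1/2}+O(1/m).
\]
Let $m\to\infty$. The resulting inequality extends to every bounded measurable $\phi$ on $U$, since such a function is a bounded a.e.\ limit of test functions. For $\phi=\min(1/p,M)$ we have $\phi^2p\le\phi$, and so $\int_U\phi\le4C^2$. Letting $M\to\infty$ proves A1.
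\end{IEEEproof}

\section{Two Counterexamples}
\label{ap:counter}

Both examples use the following scalar model. Let $\psi$ be smooth on $\Theta$, with $|\psi|<\pi/2$ and $0<\psi'\le1$. Given $\theta$, let $x$ be uniform on $(0,1)$ with probability $(1+\sin\psi(\theta))/2$, and uniform on $(-1,0)$ otherwise. Then $J=\psi'^2$, conditions R1--R3 hold, and every integrable estimator satisfies R4.

\subsection{Without A1, the Bound Can Vanish}

Take $\Theta=(0,1)$ and $\psi(\theta)=\theta$, so that $J=1$ and A2 holds. Let $q_1,q_2,\ldots$ enumerate the rationals in $\Theta$, and put $g(\theta)=1+\sum_k2^{-k}|\theta-q_k|^{-1/2}$. This function is integrable, hence finite a.e.; set it equal to $1$ where the series diverges. Let $p$ be proportional to $g^{-2}$. Then $p$ is positive and bounded, but $1/p$ is not integrable on any interval.

Divide $\Theta$ into $m$ intervals of equal length, and let $w=\min(1/p,M)$. On each interval $Q$, set $h=w/(m\int_Qw)$. Since $w^2p\le w$,
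\[
\int_Qh=\frac1m,\qquad
\int_Qh^2p\le\frac{1}{m^2\int_Qw}\longrightarrow0\quad\text{as }M\to\infty.
\]
The Lipschitz function $b(\theta)=\int_0^\theta h-\theta$ satisfies $|b|\le1/m$, so $Z[b]\le m^{-2}+\int h^2p$. Letting $M\to\infty$ and then $m\to\infty$ gives $\beta=0$. The infimum is not attained, since $Z[b]=0$ would force both $b=0$ and $b'=-1$.

For this prior, the sawtooth functions discussed in \cite[Section~III]{be} really do drive the bound to zero. The mechanism is the known failure of closability for forms with irregular weights \cite[\S3.1]{fukushima}.

\subsection{Without A2, the Bound Is Infinite}

It suffices to show that A2 can fail when the other conditions hold. Take $\Theta=\RR$, $\psi=\arctan$, and the Cauchy prior $p=1/(\pi(1+\theta^2))$, which satisfies A1. Suppose $Z[b]<\infty$. Since $J=(1+\theta^2)^{-2}$, we have $\int(1+b')^2(1+\theta^2)<\infty$. By the Cauchy--Schwarz inequality, $1+b'$ is integrable, so $\theta+b(\theta)$ is bounded. As $E\{\theta^2\}=\infty$, this gives $E\{b^2\}=\infty$, a contradiction. Hence $\beta=\infty$.

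\end{document}
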